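\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\BB{\mathcal{B}}
\def\KK{\mathcal{K}}
\def\dvol{\operatorname{dvol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title[Sharp growth of heat coefficients]{Sharp growth of heat coefficients on manifolds with boundary and the Berry--Howls conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On a compact real analytic manifold with boundary, we bound the $n$th heat trace and heat content coefficients, and the corresponding remainders, by $C^{n+1}\Gamma(1+n/2)$. This rate is optimal. We prove an exact integral formula for the Dirichlet heat trace coefficients of Euclidean balls, and deduce the conjecture of Berry and Howls for the disk together with its analogue in every dimension.
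\\MSC 2020: 58J35, 35K08, 58J50, 33C10
\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}

\subsection{Heat trace and heat content asymptotics}
Let $(M,g)$ be a compact connected $m$-dimensional Riemannian manifold whose boundary $\partial M$ may be empty. Let
$$D=-(g^{ij}\partial_{x_i}\partial_{x_j}+A^k\partial_{x_k}+B)$$
be a scalar operator of Laplace type with real coefficients, for example the Laplacian $\Delta_g$. Let $r$ be the distance to $\partial M$. We impose either the Dirichlet condition $\BB u:=u|_{\partial M}=0$ or a Robin condition $\BB u:=(\partial_ru+Su)|_{\partial M}=0$; the Neumann condition is the case $S=0$. Given smooth functions $\phi_1$ and $\phi_2$, the heat trace and the heat content have the following expansions as $t\downarrow0$ \cite{BG94,Gr71,Se69}:
\begin{align*}
&\operatorname{Tr}e^{-tD_\BB}\sim\sum_{n\ge0}a_n(D,\BB)\,t^{(n-m)/2},\\
&\mathcal H(t):=\int_Me^{-tD_\BB}\phi_1\cdot\phi_2\dvol_m\sim\sum_{n\ge0}b_nt^{n/2}.
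\end{align*}
The second series is customarily written as
$$\sum_{n\ge0}\frac{(-t)^n}{n!}\int_MD^n\phi_1\cdot\phi_2\dvol_m+\sum_{n\ge0}\beta_n^{\partial M}t^{(n+1)/2}.$$
The coefficient called $a_n$ in \cite{BGK11} is $(4\pi)^{m/2}$ times ours.

\subsection{Growth in the real analytic category}
Van den Berg, Gilkey and Kirsten \cite{BGK11} showed that these coefficients obey no universal bound when the data are only smooth. For real analytic data and $D=\Delta_g$ they proved that
$$|a_n|\le\kappa_{n,m}C^n\operatorname{vol}_m(M),\qquad
|\beta_n^{\partial M}|\le\tilde\kappa_{n,m}C^n\operatorname{vol}_{m-1}(\partial M)$$
\cite[Theorems 1.1 and 1.5]{BGK11}. The constants $\kappa_{n,m}$ and $\tilde\kappa_{n,m}$ are universal, but their dependence on $n$ is not estimated.

More is known in the absence of a boundary. The local invariants then satisfy $|a_{2n}(x,D)|\le C^nn!$ \cite[Theorem 1.2]{BGK11}. Gilkey and Miatello \cite{GM12} showed that even dimensional rank one symmetric spaces attain this rate. Li, Li and Tang \cite{LLT26} recently proved the corresponding bound for the interior coefficients off the diagonal. Our first theorem gives the factorial bound when a boundary is present, and it controls the remainders as well as the coefficients.

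\begin{theorem}\label{thm-1.1}
Suppose that $M$, $\partial M$, $g$, $D$, $S$, $\phi_1$ and $\phi_2$ are real analytic. There is a constant $C$ such that the following hold for all $n\ge0$ and $0<t\le C^{-1}$.
\begin{enumerate}
\item $|a_n(D,\BB)|\le C^{n+1}\Gamma(1+\frac n2)$, and
$$\Big|\operatorname{Tr}e^{-tD_\BB}-\sum_{j<n}a_j(D,\BB)t^{(j-m)/2}\Big|\le C^{n+1}\Gamma(1+\tfrac n2)\,t^{(n-m)/2}.$$
\item $|\beta_n^{\partial M}|\le C^{n+1}\Gamma(1+\frac n2)$, and
$$\Big|\mathcal H(t)-\sum_{j<n}b_jt^{j/2}\Big|\le C^{n+1}\Gamma(1+\tfrac n2)\,t^{n/2}.$$
\end{enumerate}
\end{theorem}

Thus one may take $\kappa_{n,m}=\tilde\kappa_{n,m}=\Gamma(1+n/2)$ for $n\ge1$. Choosing $n$ to be a small multiple of $1/t$ shows that both series, suitably truncated, are accurate to $O(e^{-c/t})$. The rate in Assertion (2) is optimal by \cite[Theorem 1.4]{BGK11}. The next result shows that the rate in Assertion (1) is optimal in every dimension $m\ge2$ and for both parities of $n$, even for flat domains.

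\subsection{The disk and the ball}
Berry and Howls \cite{BH94} proposed that the Dirichlet coefficients of a planar domain behave like $\alpha\,\Gamma(n-\beta+1)\Gamma(n/2)^{-1}\ell^{2-n}$, where $\ell$ is the length of a periodic billiard orbit. For the disk of radius $R$ they conjectured that
$$\ell=4R,\qquad\beta=\tfrac32,\qquad\alpha=(8\sqrt{2\pi})^{-1}.$$
This is recorded as an open problem in \cite[Section 1.2]{BGK11}. Howls and Trasler \cite{HT99} extended the prediction to balls. They found that in odd dimensions the diameter should be replaced by the inscribed equilateral triangle; see also the account in \cite{TS11}. We know of no earlier rigorous proof in any dimension.

\begin{theorem}\label{thm-1.2}
Let $m\ge2$, and let $a_n$ be the heat trace coefficients of the Dirichlet Laplacian on the ball of radius $R$ in $\mathbb R^m$. As $n\to\infty$,
$$a_n=\alpha\,\frac{\Gamma(n-\beta+1)}{\Gamma(n/2)}\,\ell^{m-n}\big(1+O(n^{-1})\big),$$
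with the following constants.
\begin{enumerate}
\item If $m$ is even, then $\ell=4R$, $\beta=\dfrac32$, and $\alpha=\dfrac{(-1)^{m/2-1}}{8^{m-1}\sqrt{2\pi}\,\Gamma(m/2)}$.
\smallbreak\item If $m$ is odd, then $\ell=3\sqrt3R$, $\beta=\dfrac{5-m}2$, and $\alpha=\dfrac{(-1)^{(m-1)/2}\,6^{3(1-m)/2}}{\sqrt{3\pi}\,(m-2)!}$.
\end{enumerate}
In particular, the conjecture of Berry and Howls for the disk is true.
\end{theorem}

\subsection{An exact formula}
We derive Theorem~\ref{thm-1.2} from an identity. Let $I_\nu$ and $K_\nu$ be the modified Bessel functions. For $\mu\ge0$ and $x>0$, let $\psi(\mu,x)$ and $\delta(\mu,x)$ be the arguments of
$$\pi\Re I_{i\mu}(x)+i\sinh(\pi\mu)K_{i\mu}(x)\quad\text{and}\quad\pi\Re I_{i\mu}(x)+i\cosh(\pi\mu)K_{i\mu}(x),$$
respectively. Neither expression vanishes (see Section~\ref{sect-4}), and we take the continuous branches which tend to $0$ as $x\to\infty$. If $m$ is even, set
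$$p(\mu):=\frac2{(m-2)!}\prod_{j=0}^{m/2-2}(\mu^2+j^2),\qquad
\Omega_k:=\frac12\log\Big(1+\frac{K_{i\mu}(x)^2}{\pi^2|I_{i\mu}(x)|^2}\Big).$$
If $m$ is odd, set
\begin{align*}
p(\mu)&:=\frac{2\mu}{(m-2)!}\prod_{j=0}^{(m-5)/2}\big(\mu^2+(j+\tfrac12)^2\big),\\
\Omega_k&:=\psi-\delta\tanh(\pi\mu)-(-1)^k\frac{2\pi\lfloor\delta/\pi\rfloor}{e^{2\pi\mu}+1}.
\end{align*}
Empty products equal $1$. The function $\Omega_k(\mu,x)$ depends on $k$ at most through its parity.

\begin{theorem}\label{thm-1.3}
For the Dirichlet Laplacian on the unit ball in $\mathbb R^m$, $m\ge2$, and for every $k\ge1$,
$$a_{m+k}=\frac{(-1)^{\lfloor(m-1)/2\rfloor}}{\pi\,\Gamma(k/2)}\int_0^\infty\!\!\int_0^\infty x^{k-1}p(\mu)\,\Omega_k(\mu,x)\,d\mu\,dx.$$
Consequently, if $m$ is even, then $(-1)^{m/2-1}a_n>0$ for all $n>m$.
\end{theorem}

\begin{remark}\rm
Theorems~\ref{thm-1.2} and~\ref{thm-1.3} concern balls only. We do not identify the best constant $C$ in Theorem~\ref{thm-1.1} for a general analytic domain. For smooth domains, the examples in \cite[Section 1.2]{BGK11} show that the $a_n$ do not determine the length of the shortest periodic orbit.
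\end{remark}

\subsection{Outline of the paper}
Section~\ref{sect-2} contains a criterion for factorial remainder estimates. It is a variant of the familiar principle that exponentially good holomorphic approximation yields Gevrey asymptotics. In Section~\ref{sect-3} we combine it with rescaling and the locality of the heat kernel to prove Theorem~\ref{thm-1.1}. Section~\ref{sect-4} collects facts about Bessel functions. Theorem~\ref{thm-1.3} is proved in Section~\ref{sect-5}, and Theorem~\ref{thm-1.2} in Section~\ref{sect-6}.

The use of Debye's expansions to compute the $a_n$ of a ball is standard \cite{BEK96,SW71}. So is the idea of expressing late coefficients as moments of a discontinuity \cite{BW73}, which Nemes \cite{Ne14} applied to the Debye coefficients themselves. The new step is the exact evaluation of the discontinuity after integration over the order, in Lemma~\ref{lem-5.2}. Throughout, $C$ and $c$ denote positive constants which may change from line to line.

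\section{A criterion for factorial growth}\label{sect-2}

\begin{lemma}\label{lem-2.1}
Let $A,c,\rho>0$ and let $f:(0,\rho]\to\mathbb C$. Suppose that for each $\tau\in(0,1]$ there is a function $F_\tau$, holomorphic on $|z|\le\rho$, such that
$$|F_\tau(z)|\le A\tau^{-A}\quad(|z|\le\rho),\qquad|f(z\sqrt\tau)-F_\tau(z)|\le Ae^{-c/\tau}\quad(0<z\le\rho).$$
Then there are numbers $f_k$ and a constant $C=C(A,c,\rho)$ such that
$$\Big|f(h)-\sum_{k<n}f_kh^k\Big|\le C^{n+1}\Gamma(1+\tfrac n2)h^n\qquad(n\ge0,\ 0<h\le\rho/4).$$
In particular, $|f_n|\le C^{n+1}\Gamma(1+\frac n2)$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $H_j(h):=F_{1/j^2}(jh)$. Then $|H_j|\le Aj^{2A}$ on $|h|\le\rho/j$, and $|f-H_j|\le Ae^{-cj^2}$ on $(0,\rho/j]$. Let $u_1:=H_1$ and $u_j:=H_j-H_{j-1}$ for $j\ge2$. The function $u_j$ is bounded by $2Aj^{2A}$ on the disk $|h|\le\rho/j$, and by $2Ae^{-c(j-1)^2}$ on one of its radii.

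In the unit disk slit along a radius, the harmonic measure of the slit has a positive lower bound on $|h|\le\frac12$. The two constants theorem therefore gives $A',c'>0$, depending only on $A$ and $c$, with
$$|u_j(h)|\le A'e^{-c'j^2}\quad\text{for}\quad|h|\le\rho/(2j).$$
The Taylor coefficients of $u_j$ thus satisfy $|u_{j,k}|\le A'e^{-c'j^2}(2j/\rho)^k$. Set $f_k:=\sum_ju_{j,k}$.

Given $h\le\rho/4$, let $J:=\lfloor\rho/(4h)\rfloor$. Summing geometric series gives
\begin{align*}
\Big|u_j(h)-\sum_{k<n}u_{j,k}h^k\Big|&\le2A'e^{-c'j^2}(2jh/\rho)^n&&\text{if }j\le J,\\
\Big|\sum_{k<n}u_{j,k}h^k\Big|&\le2A'e^{-c'j^2}(4jh/\rho)^n&&\text{if }j>J.
\end{align*}
Since $8Jh/\rho\ge1$, we also have $|f(h)-H_J(h)|\le Ae^{-cJ^2}(8Jh/\rho)^n$. We add these estimates and use the inequality
\begin{equation}\label{eqn-2.a}
v^ne^{-v^2}\le\Gamma(1+\tfrac n2)\qquad(v\ge0),
\end{equation}
which implies $\sum_jj^ne^{-c'j^2}\le C^{n+1}\Gamma(1+\frac n2)$.
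\end{proof}

\section{Heat asymptotics in the real analytic setting}\label{sect-3}

We now prove Theorem~\ref{thm-1.1}. The data continue analytically across $\partial M$. We may therefore embed $M$ in a closed manifold $\tilde M$ of the same dimension and extend $g,D,\phi_1,\phi_2$ smoothly, so that they are analytic near $M$. Let $\KK$ and $\tilde\KK$ be the heat kernels of $D_\BB$ on $M$ and of $D$ on $\tilde M$. Both satisfy the classical Gaussian estimate \cite{EI70,Gr71}
\begin{equation}\label{eqn-3.a}
|\KK(t,x,x')|\le Ct^{-m/2}e^{-c\operatorname{dist}(x,x')^2/t}\qquad(0<t\le1).
\end{equation}

\subsection{Model operators}
An \emph{interior chart} at $P\in M$ is a system of normal coordinates on $\tilde M$ centered at $P$. A \emph{boundary chart} at $P\in\partial M$ is a system $x=(y,r)$, where $y$ are normal coordinates on $\partial M$ centered at $P$ and $r$ is the signed distance to $\partial M$. In either chart write $D=\sum_{|\alpha|\le2}c_\alpha\partial_x^\alpha$ and $\dvol_m=V(x)dx$. Then $g_{ij}(0)=\delta_{ij}$ and $V(0)=1$. By compactness, $c_\alpha$, $V^{\pm1}$, $\phi_1$ and $\phi_2$ extend holomorphically to a fixed complex polydisk, with bounds independent of the chart.

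Let $X$ be either the torus $(\mathbb R/12\mathbb Z)^m$ or the cylinder $(\mathbb R/12\mathbb Z)^{m-1}\times[0,6]$. On the cylinder we impose Dirichlet conditions if $\BB$ is the Dirichlet operator, and Neumann conditions otherwise. Let $Q_a:=\{x\in X:\max_i|x_i|\le a\}$. Fix a smooth function $\theta$ supported in $Q_5$ with $\theta=1$ near $Q_4$. Let $D_0$ be the flat Laplacian, and for small $z\in\mathbb C$ set
$$D_z:=(1-\theta)D_0+\theta\sum_{|\alpha|\le2}z^{2-|\alpha|}c_\alpha(zx)\partial_x^\alpha.$$
Let $\KK_z$ be the heat kernel of $D_z$ with respect to Lebesgue measure.

\begin{lemma}\label{lem-3.1}
There are $A,c,\rho>0$, independent of the chart, such that the following hold for $0<\tau\le1$.
\begin{enumerate}
\item $\KK_z(\tau,x,x')$ is holomorphic on $|z|\le\rho$ and is bounded there by $A\tau^{-A}$.
\item Let $0<z\le\rho$ and $x,x'\in Q_2$. Then
$$\big|z^mV(zx')\KK^\sharp(z^2\tau,zx,zx')-\KK_z(\tau,x,x')\big|\le Ae^{-c/\tau}$$
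in each of the following cases:
\begin{enumerate}
\item $X$ is the torus and $\KK^\sharp=\tilde\KK$;
\item $X$ is the torus, $zQ_5$ lies in the interior of $M$, and $\KK^\sharp=\KK$;
\item $X$ is the cylinder, the chart is a boundary chart, $\BB$ is the Dirichlet or Neumann operator, and $\KK^\sharp=\KK$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $D_z-D_0$ are holomorphic in $z$ and are $O(|z|)$ in every $C^j$ norm. The resolvent $(D_0-\lambda)^{-1}:L^2\to H^2$ is uniformly bounded for $|\arg(\lambda+1)|\ge\pi/4$. For such $\lambda$ and small $|z|$, a Neumann series shows that $(D_z-\lambda)^{-1}$ is holomorphic in $z$ and has norm $O((1+|\lambda|)^{-1})$ on $L^2$. Hence $e^{-\tau D_z}$ is holomorphic in $z$ and $\|D_z^je^{-\tau D_z}\|\le C_j\tau^{-j}$.

The adjoint boundary value problem is also an $O(|z|)$ perturbation of the flat one. Fix $k$ with $2k>3+m/2$. By elliptic regularity, $e^{-\tau D_z/2}$ and its adjoint map $L^2$ to $H^{2k}$ with norm $O(\tau^{-k})$. The Sobolev embedding, applied in each variable, gives
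\begin{equation}\label{eqn-3.b}
\|\KK_z(\tau,\cdot,\cdot)\|_{C^2(X\times X)}\le C\tau^{-2k}.
\end{equation}
The averages of $\KK_z$ over small balls are holomorphic in $z$, and they converge uniformly to $\KK_z$. This proves Assertion (1).

Now let $z>0$. We use the weighted energy method of Gaffney \cite{Ga59}. If $u=e^{-\tau D_z}u_0$ and $w$ is $1$-Lipschitz, integration by parts gives
$$\partial_\tau\|e^{\lambda w}u\|^2\le C(1+\lambda^2)\|e^{\lambda w}u\|^2\qquad(\lambda>0).$$
There is no boundary term, because in a boundary chart the conormal derivative is $\partial_r$. Taking $\lambda$ to be a small multiple of $1/\tau$, we obtain
$$|\langle e^{-\tau D_z}u_0,u_1\rangle|\le Ce^{-c/\tau}\|u_0\|\,\|u_1\|$$
whenever the supports of $u_0$ and $u_1$ are at distance at least $\frac12$. Averaging over balls of radius $\varepsilon\le\frac18$ and using Equation~(\ref{eqn-3.b}) gives
$$|\KK_z(\tau,\xi,x')|\le C\varepsilon^{-m}e^{-c/\tau}+C\varepsilon\tau^{-2k}\quad\text{if}\quad\operatorname{dist}(\xi,x')\ge\tfrac34.$$
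We choose $\varepsilon$ exponentially small in $1/\tau$. Difference quotients and Equation~(\ref{eqn-3.b}) then control the gradient as well. Thus, with a new $c$,
\begin{equation}\label{eqn-3.c}
|\KK_z(\tau,\xi,x')|+|\nabla_\xi\KK_z(\tau,\xi,x')|\le Ce^{-c/\tau}\qquad(\xi\notin Q_3,\ x'\in Q_2).
\end{equation}

Let $\chi$ be a smooth function supported in $Q_4$ with $\chi=1$ on $Q_3$. In case (c) we also require $\partial_r\chi=0$ at $r=0$. Let $\hat\KK$ be the rescaled kernel in Assertion (2). On $Q_4$ the operator $D_z$ agrees with the rescaling of $D$, and $\chi\KK_z$ satisfies the boundary condition. Duhamel's formula gives, for $x,x'\in Q_2$,
$$(\KK_z-\hat\KK)(\tau,x,x')=\int_0^\tau\!\!\int_{Q_4}\hat\KK(\tau-\sigma,x,\xi)\,[D_z,\chi]\KK_z(\sigma,\xi,x')\,d\xi\,d\sigma.$$
By Equation~(\ref{eqn-3.a}), $\int|\hat\KK|\,d\xi$ is bounded independently of $z$. Assertion (2) now follows from Equation~(\ref{eqn-3.c}).
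\end{proof}

\subsection{Proof of Theorem~\ref{thm-1.1}}
We treat both assertions at once, with $t=h^2$. For the heat trace, set
$$E(h,P):=h^m\KK(h^2,P,P),\qquad E_z(\tau,x):=\tau^{m/2}\KK_z(\tau,x,x)/V(zx).$$
For the heat content, set
\begin{align*}
E(h,P)&:=\phi_2(P)\,(e^{-h^2D_\BB}\phi_1)(P),\\
E_z(\tau,x)&:=\phi_2(zx)\int_{Q_2}\KK_z(\tau,x,x')\phi_1(zx')\,dx'.
\end{align*}
We must expand $\int_ME\dvol_m$ in powers of $h$. Define $\tilde E$ in the same way using $\tilde\KK$. We write $\tilde E_z$ for the model quantity on the torus and keep $E_z$ for the cylinder. Both are holomorphic in $z$ and are $O(\tau^{-A})$. In cases (c) and (a) of Lemma~\ref{lem-3.1} we have, for $x\in Q_1$ and $0<z\le\rho$,
\begin{equation}\label{eqn-3.d}
|E(z\sqrt\tau,zx)-E_z(\tau,x)|\le Ce^{-c/\tau},\qquad|\tilde E(z\sqrt\tau,zx)-\tilde E_z(\tau,x)|\le Ce^{-c/\tau}.
\end{equation}
For the heat content, we have used Equation~(\ref{eqn-3.a}) to discard the integral outside $zQ_2$. In case (b), the second estimate also holds with $E$ in place of $\tilde E$.

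Lemma~\ref{lem-2.1} applies to $\tilde E(\cdot,P)$, with $F_\tau(z):=\tilde E_z(\tau,0)$, uniformly in $P\in M$. The resulting coefficients are bounded in $P$, and they are measurable as successive pointwise limits. Hence $\int_M\tilde E\dvol_m$ has an expansion with the required estimates. If $\partial M$ is empty, this completes the proof.

Otherwise we claim that
\begin{equation}\label{eqn-3.e}
|E-\tilde E|(h,P)\le Ce^{-cr(P)^2/h^2}\qquad(0<h\le1).
\end{equation}
Take $z=c_0r(P)$, where $c_0$ is so small that $z\le\rho$ and case (b) applies in an interior chart at $P$. If $h\le z$, both $E$ and $\tilde E$ are within $Ce^{-cz^2/h^2}$ of $\tilde E_z(h^2/z^2,0)$. If $h>z$, it suffices that $E$ and $\tilde E$ are bounded, which follows from Equation~(\ref{eqn-3.a}). This proves the claim.

Shrink $\rho$ so that $\{r\le\rho\}$ is a collar. Using a boundary chart at $P\in\partial M$, set
$$f_P(h):=h^{-1}\int_0^\rho(E-\tilde E)(h,(0,r))\,V(0,r)\,dr.$$
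By Equation~(\ref{eqn-3.e}),
\begin{equation}\label{eqn-3.f}
\int_ME\dvol_m=\int_M\tilde E\dvol_m+h\int_{\partial M}f_P(h)\dvol_{m-1}+O(e^{-c/h^2}).
\end{equation}

In studying $f_P$ we may assume that $S=0$. Indeed, let $v>0$ be smooth on $\tilde M$ and equal to $e^{rS}$ near $\partial M$. Replacing $(D,\phi_1,\phi_2)$ by $(vDv^{-1},v\phi_1,v^{-1}\phi_2)$ turns the Robin condition into the Neumann condition. It leaves $E$ and $\tilde E$ unchanged, and it preserves analyticity in the boundary charts.

Let $h=z\sqrt\tau$. By Equation~(\ref{eqn-3.e}), the range $r>z$ contributes $O(e^{-c/\tau})$ to $f_P(h)$. By Equation~(\ref{eqn-3.d}), the rest differs by $O(\tau^{-1/2}e^{-c/\tau})$ from
$$F_\tau(z):=\tau^{-1/2}\int_0^1(E_z-\tilde E_z)(\tau,(0,r))\,V(0,zr)\,dr.$$
So Lemma~\ref{lem-2.1} applies to $f_P$, uniformly in $P$. The last term in Equation~(\ref{eqn-3.f}) is controlled by Equation~(\ref{eqn-2.a}). Since asymptotic expansions are unique, both remainder estimates follow, and so does the bound on $a_n$. For the heat content, the first term on the right of Equation~(\ref{eqn-3.f}) produces exactly the interior series. Thus $\beta_n^{\partial M}$ is the integral of the $n$th coefficient of $f_P$, and it satisfies the stated bound.\hfill\qed

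\section{Bessel functions}\label{sect-4}

Standard formulas are taken from \cite[Chapter 10]{DLMF}. Much of this section is classical (see \cite{Du90,Ol74}); we include proofs of the precise forms we need. Set
$$\Lambda_\nu(s):=\frac{sI_\nu'(s)}{I_\nu(s)},\qquad\Theta_\nu(s):=\frac{sK_\nu'(s)}{K_\nu(s)}.$$
The functions $f(\xi)=I_\nu(se^\xi)$ and $f(\xi)=K_\nu(se^\xi)$ satisfy
\begin{equation}\label{eqn-4.a}
f''=(\nu^2+s^2e^{2\xi})f.
\end{equation}

\begin{lemma}\label{lem-4.1}
\ \begin{enumerate}
\item If $\mu\ge0$ and $0<\arg s\le\pi$, then $K_{i\mu}(s)\ne0$ and $\Im\Theta_{i\mu}(s)<0$.
\item If $\Re s>0$ and $K_\nu(s)=0$, then $\nu^2=-A-Bs^2$ for some $A,B>0$.
\item If $x>0$ and $\Re\nu\ge0$, then $I_\nu(x)\ne0$.
\item If $K_\nu(se^\xi)\ne0$ for all complex $\xi$ with $|\xi|<\sigma\le1$, then
$$|\partial_s^N\Theta_\nu(s)|\le C_N(1+|\nu|+|s|)\,\sigma^{-N-1}|s|^{-N}\qquad(N\ge0).$$
The same holds for $I_\nu$ and $\Lambda_\nu$.
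\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(\xi)=K_{i\mu}(se^\xi)$ and $W:=\Im(\bar ff')$ for real $\xi$. Then $W'=\Im(s^2)e^{2\xi}|f|^2$. If $0<\arg s<\pi/2$, then $W$ increases strictly to $0$, so $W<0$. If $\pi/2\le\arg s\le\pi$, then $W$ is nonincreasing. For $\mu>0$ we have
\begin{equation}\label{eqn-4.b}
K_{i\mu}(s)=as^{i\mu}+\bar as^{-i\mu}+O(|s|^2)\quad\text{as }s\to0,\qquad a\ne0,
\end{equation}
which gives $W(-\infty)=-2\mu|a|^2\sinh(2\mu\arg s)$. For $\mu=0$, the logarithmic behaviour of $K_0$ gives $W(-\infty)=-\arg s$. Again $W<0$, and Assertion (1) follows.

To prove Assertion (2), multiply Equation~(\ref{eqn-4.a}) by $\bar f$ and integrate over $(0,\infty)$. If $\Re\nu>0$ and $I_\nu(x)=0$, the same computation on $(-\infty,0)$ gives $\nu^2<0$, which is impossible. If $\nu=i\mu\ne0$, then $I_\nu$ and its complex conjugate $I_{-\nu}$ have nonzero Wronskian. Since $I_0>0$, Assertion (3) follows.

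For Assertion (4), let $\varepsilon:=\sigma/(2e(1+|\nu|+|s|))$ and suppose that $|f'(0)/f(0)|\ge2/\varepsilon$. Normalize $f'(0)=1$. On $|\xi|\le\varepsilon$, Equation~(\ref{eqn-4.a}) gives $|f(\xi)-f(0)-\xi|\le\frac18\max|f|$. Hence $\max|f|<2\varepsilon$ and $|f(\xi)-\xi|<\varepsilon$. By Rouch\'e's theorem $f$ has a zero, contrary to hypothesis. This proves the case $N=0$, and Cauchy's estimates give the others.
\end{proof}

\subsection{Real order}
We need Debye's expansion in the following form.

\begin{lemma}\label{lem-4.2}
Let $w:=\sqrt{\nu^2+s^2}$. There are functions $q_j=w^{-j}P_j(s^2/w^2)$, $j\ge-1$, with $P_j$ a polynomial, such that for all $J,N\ge0$, uniformly in $\nu\ge0$ and $s\ge1$,
$$\partial_s^N\Big(\Lambda_\nu-\sum_{j<J}q_j\Big)=O(w^{-J-N}),\qquad\partial_s^N\Big(\Theta_\nu-\sum_{j<J}(-1)^jq_j\Big)=O(w^{-J-N}).$$
\end{lemma}

\begin{proof}
Both functions solve $s\partial_sy+y^2=w^2$. The recursion
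$$q_{-1}=w,\qquad2wq_j=-s\partial_sq_{j-1}-\sum_{a,b\ge0,\ a+b=j-1}q_aq_b$$
defines a formal solution of the stated form. Changing the sign of $w$ gives a second one. By homogeneity, $\partial_s^Nq_j=O(w^{-j-N})$.

Let $Y:=\sum_{j<J}q_j$ and $u:=\Lambda_\nu-Y$. Then $s\partial_su+(\Lambda_\nu+Y)u=O(w^{1-J})$. We have $\Lambda_\nu>0$, so $\Lambda_\nu+Y\ge w/2$ for large $w$. Since $I_\nu$ and $K_\nu$ have no zeros in $\Re s>0$, Lemma~\ref{lem-4.1}~(4) gives $u=O(w)$. Integrating from $s/2$ to $s$ yields $u=O(w^{-J})$. For $\Theta_\nu$, which is negative, we integrate from $2s$ to $s$ instead. The differential equation bounds $\partial_s^Nu$ at the cost of a power of $w$ depending only on $N$. This loss is recovered by increasing $J$.
\end{proof}

\subsection{Imaginary order}
Let $\mu\ge0$ and $x>0$. Then $K_{i\mu}(x)$ is real, and
$$\Im I_{-i\mu}(x)=\pi^{-1}\sinh(\pi\mu)K_{i\mu}(x).$$
The formula $K_\nu(e^{i\pi}x)=e^{-i\pi\nu}K_\nu(x)-i\pi I_\nu(x)$, with $\nu=-i\mu$, gives
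\begin{align*}
Z:=\frac i\pi K_{i\mu}(e^{i\pi}x)&=I_{-i\mu}(x)+\frac i\pi e^{-\pi\mu}K_{i\mu}(x)\\
&=\Re I_{i\mu}(x)+\frac i\pi\cosh(\pi\mu)K_{i\mu}(x).
\end{align*}
Thus $\delta=\arg Z$ and $\psi=\arg I_{-i\mu}$, and both are well defined by Lemma~\ref{lem-4.1}. Write $Z/I_{-i\mu}=1+\omega$. For $\mu>0$,
\begin{equation}\label{eqn-4.c}
\omega=\frac{ie^{-\pi\mu}K_{i\mu}(x)}{\pi I_{-i\mu}(x)}=\frac{1-I_{i\mu}(x)/I_{-i\mu}(x)}{e^{2\pi\mu}-1}.
\end{equation}
Since $|I_{i\mu}/I_{-i\mu}|=1$, we have $\Re\omega\ge0$. The principal logarithm is
\begin{equation}\label{eqn-4.d}
L:=\log(1+\omega)=\frac12\log\Big(1+\frac{K_{i\mu}(x)^2}{\pi^2|I_{i\mu}(x)|^2}\Big)+i(\delta-\psi).
\end{equation}
For fixed $\nu$, Hankel's expansion gives
\begin{equation}\label{eqn-4.e}
\Theta_\nu(s)\sim-s-\tfrac12+\sum_{k\ge1}e_k(\nu)s^{-k}\qquad(s\to\infty,\ |\arg s|\le\pi),
\end{equation}
where the $e_k$ are even polynomials with real coefficients.

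\begin{lemma}\label{lem-4.3}
Let $\mu>0$ and $x>0$.
\begin{enumerate}
\item $|L|\le\operatorname{arsinh}|\omega|\le\operatorname{arsinh}\big(2/(e^{2\pi\mu}-1)\big)$.
\item $\lfloor\delta/\pi\rfloor$ is the number of zeros of $K_{i\mu}$ in $[x,\infty)$, and it vanishes if $x\ge\mu$. Moreover $0<\delta\le2\pi+\mu\log^+(\mu/x)$.
\item $\displaystyle e_k(i\mu)=\frac k\pi\int_0^\infty x^{k-1}\big(\pi\lfloor\delta/\pi\rfloor-(-1)^k\delta\big)\,dx$ for $k\ge1$.
\item Let $\varphi(y):=\sqrt{1-y^2}+y\arcsin y$. As $x\to\infty$, uniformly for $\mu\le0.9x$,
$$\eta:=\frac{K_{i\mu}(x)}{\pi\Re I_{i\mu}(x)}=e^{-2x\varphi(\mu/x)}\big(1+O(x^{-1})\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L=\int_0^1\omega(1+u\omega)^{-1}du$ and $|1+u\omega|^2\ge1+u^2|\omega|^2$. Together with Equation~(\ref{eqn-4.c}), this gives Assertion (1).

By Lemma~\ref{lem-4.1}~(1), $x\partial_x\delta=\Im\Theta_{i\mu}(e^{i\pi}x)<0$. Also $K_{i\mu}(x)=0$ exactly when $\delta\in\pi\mathbb Z$. So $\delta>0$, and $\lfloor\delta/\pi\rfloor$ counts the zeros. By Equation~(\ref{eqn-4.a}), the decaying solution $K_{i\mu}$ has no zeros in $[\mu,\infty)$. By Sturm comparison, its zeros are at least $\pi/\mu$ apart in the variable $\log x$. Assertion (2) follows.

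Let $H(s):=\log\big(\sqrt{2s/\pi}\,e^sK_{i\mu}(s)\big)$, with the branch vanishing at infinity. This function is holomorphic in the upper half plane, and $H\sim-\sum_{j\ge1}e_j(i\mu)s^{-j}/j$. The boundary values of $\Im H$ are $\delta$ at $s=-x$ and, away from the zeros, $\pi\lfloor\delta/\pi\rfloor$ at $s=x$. Integrate $s^{k-1}H(s)$ around a half annulus and take imaginary parts. The logarithmic singularities at the zeros are integrable. On the large semicircle, the terms with $j\ne k$ have real integrals, so the contribution tends to $-\pi e_k(i\mu)/k$. For the small semicircle choose radii $\varepsilon\to0$ with $a\varepsilon^{i\mu}>0$ in Equation~(\ref{eqn-4.b}). Then $H=O(\log(1/\varepsilon))$ there, and the contribution tends to $0$. This proves Assertion (3).

For Assertion (4), write $\mu=x\sin\phi$ with $0<\phi\le\arcsin0.9$. Shifting $u$ by $i\phi$ in $K_{i\mu}(x)=\frac12\int_{\mathbb R}e^{-x\cosh u+i\mu u}du$ gives
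\begin{align*}
K_{i\mu}(x)&=\frac{e^{-\mu\phi}}2\int_{\mathbb R}e^{-x\cos\phi\cosh u}\cos\big(\mu(\sinh u-u)\big)\,du\\
&=\sqrt{\frac\pi{2x\cos\phi}}\,e^{-x\varphi(\mu/x)}\big(1+O(x^{-1})\big).
\end{align*}
In Schl\"afli's integral $I_{i\mu}(x)=\frac1{2\pi i}\int e^{x\cosh u-i\mu u}du$, we use the polygonal path with vertices $\infty-i\pi$, $-i\pi$, $i(\pi-\phi)$, $\infty+i(\pi-\phi)$. On the vertical segment $u=i\vartheta$ the integrand is $e^{x(\cos\vartheta+\vartheta\sin\phi)}$, which has a unique, nondegenerate maximum at $\vartheta=\phi$. Along the two rays its modulus decreases rapidly from the corners. Laplace's method gives
$$I_{i\mu}(x)=(2\pi x\cos\phi)^{-1/2}e^{x\varphi(\mu/x)}\big(1+O(x^{-1})\big).$$
Both estimates are uniform in $\phi$, and Assertion (4) follows.
\end{proof}

\section{The heat trace coefficients of the ball}\label{sect-5}

In this section we prove Theorem~\ref{thm-1.3}. Fix $N:=2m$, and define the real polynomial $d$ by $d(i\mu)=i^{m-2}p(\mu)$. It has degree $m-2$ and the parity of $m$. The Dirichlet eigenvalues of the unit ball are the squares of the positive zeros $j_{\nu,l}$ of $J_\nu$, for $\nu=\frac m2-1,\frac m2,\dots$. Each has multiplicity $d(\nu)$, except that the multiplicity is $1=\frac12d(0)$ when $m=2$ and $\nu=0$.

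The polynomial $d$ vanishes at the points of $\mathbb Z+\frac m2$ in $[0,\frac m2-1)$. We may therefore sum over all $\nu\ge0$ in $\mathbb Z+\frac m2$, giving $\nu=0$ the weight $\frac12$. We denote this sum by $\sum'$.

For a polynomial $P$ with the parity of $m$, set $\mathcal E[P]:=0$ if $m$ is even, and
\begin{equation}\label{eqn-5.a}
\mathcal E[P]:=-2i\int_0^\infty\frac{P(i\mu)}{e^{2\pi\mu}+1}\,d\mu\quad\text{if $m$ is odd}.
\end{equation}
In the odd case, $\mathcal E[\nu^b]$ is the Hurwitz zeta value $\zeta(-b,\frac12)$. Our main object is
$$G(s):=\int_0^\infty d(\nu)\,\partial_s^N\Theta_\nu(s)\,d\nu\qquad(s\ge1).$$
By Lemma~\ref{lem-4.2} and homogeneity, the integral converges and has an asymptotic expansion in integer powers of $s$ as $s\to\infty$. For $k\ge1$, write the term of order $s^{-N-k}$ as $\gamma_k\partial_s^Ns^{-k}$.

\begin{lemma}\label{lem-5.1}
If $k\ge1$, then
$$k\,\Gamma(k/2)\,a_{m+k}=(-1)^{m+k+1}\gamma_k+(-1)^k\mathcal E[d\cdot e_k].$$
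\end{lemma}

\begin{proof}
The product formula for $I_\nu$ gives $\Lambda_\nu(s)=\nu+2\sum_ls^2/(s^2+j_{\nu,l}^2)$. Hence
$$T(s):={\sum}'d(\nu)\,\partial_s^N\Lambda_\nu(s)=2\int_0^\infty\partial_s^N(s^2e^{-s^2t})\operatorname{Tr}e^{-t\Delta}\,dt.$$
The integral converges absolutely, since $N>m$ and $\partial_s^N(s^2e^{-s^2t})$ is $t^{N/2-1}$ times a Schwartz function of $s\sqrt t$. Inserting the heat trace expansion, we see that the term of order $s^{-N-k}$ in $T$ is $k\Gamma(k/2)a_{m+k}\partial_s^Ns^{-k}$.

We compute this term again using Lemma~\ref{lem-4.2}. The remainder there contributes $O(s^{m-1-J-N})$, so we may treat each $q_j$ separately. Write $\partial_s^Nq_j=s^{-j-N}f(\nu/s)$. Here $f$ is smooth and even, and $f$ and all its derivatives are $O(u^{1-N})$ as $u\to\infty$. Let $\nu^a$ be a monomial occurring in $d$, so that $a\equiv m\pmod 2$. The Euler--Maclaurin formula reads
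$${\sum}'\nu^af(\nu/s)\sim s^{a+1}\int_0^\infty u^af(u)\,du+\sum_{l\ge0}\mathcal E[\nu^{a+2l}]\,\frac{f^{(2l)}(0)}{(2l)!}\,s^{-2l}.$$

The integral contributes to $T$ at the order $k=j-a-1$. The same integral occurs in $G$ with the factor $(-1)^j=(-1)^{m+k+1}$. The remaining terms arise by expanding $d(\nu)\partial_s^Nq_j$ in powers of $1/s$ for fixed $\nu$ and applying $\mathcal E$ to each coefficient. The expansion of $q_j$ involves only the powers $s^{-j-2l}$. Comparing Lemma~\ref{lem-4.2} with Equation~(\ref{eqn-4.e}) thus shows that the coefficient of $s^{-k}$ in $\sum_jq_j$ is $(-1)^ke_k(\nu)$. The lemma follows.
\end{proof}

To find $\gamma_k$, we continue $G$ to the slit plane and compute its jump. Set
$$\Psi(x):=\int_0^\infty p(\mu)\Im\big(i^{m-1}L(\mu,x)\big)\,d\mu.$$
This function is bounded, by Lemma~\ref{lem-4.3}~(1). It also decays exponentially as $x\to\infty$. To see this, use Lemma~\ref{lem-4.3}~(1) for $\mu\ge0.9x$, and use $|L|\le|\omega|\le\eta=O(e^{-2x})$ for $\mu\le0.9x$.

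\begin{lemma}\label{lem-5.2}
The function $G$ extends holomorphically to $|\arg s|<\pi$. It is real on the positive axis and continuous up to each side of the negative axis. Furthermore:
\begin{enumerate}
\item $|G(s)|\le C(1+|s|)^C|s|^{-N}(\pi-|\arg s|)^{-N-1}$.
\item $\Psi$ is smooth on $(0,\infty)$, and $\Im G(-x+i0)=\partial_x^N\big(x\Psi'(x)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shall rotate the contour in $\nu$, so we begin with estimates for large order. Write
$$I_\nu(s)=\frac{(s/2)^\nu}{\Gamma(1+\nu)}U_\nu(s),\qquad U_\nu(s):=\sum_{l\ge0}\frac{(s^2/4)^l}{l!\,(1+\nu)\cdots(l+\nu)}.$$
Let $\Sigma$ be the union of the rays $\arg\nu=\pi/4$ and $\arg\nu=\pi/2$ with the quarter circles $|\nu|\in\mathbb N+\frac12$, $0\le\arg\nu\le\pi/2$. If $\Re\nu\ge0$, then $\prod_{j=1}^l|j+\nu|\ge|\nu|^l$. We also have
$$\prod_{j=1}^l|j-\nu|\ge\Big(\frac{|\nu|}{8e}\Big)^l\qquad(\nu\in\Sigma).$$
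Indeed, on the rays, or if $l\le|\nu|/2$, each factor is at least $|\nu|/2$. On the quarter circles, the numbers $|j-|\nu||$ are positive half integers, each occurring at most twice. The product is then at least $l!/4^l\ge(l/4e)^l$, which suffices for $l>|\nu|/2$.

It follows that $|U_\nu-1|\le\frac12$ on a disk $|s|^2\le c|\nu|$ if $\Re\nu\ge0$, and likewise for $U_{-\nu}$ if $\nu\in\Sigma$. Suppose now that $|\nu|\ge C_0(1+|s|)^2$ with $C_0$ large. Since $N=2m$, Cauchy's estimates for $\log U_{\pm\nu}$ give
\begin{equation}\label{eqn-5.b}
\partial_s^N\Lambda_\nu=O(|\nu|^{-m})\quad(\Re\nu\ge0),\qquad\partial_s^N\Lambda_{-\nu}=O(|\nu|^{-m})\quad(\nu\in\Sigma).
\end{equation}
We have $\Gamma(1-\nu)/\Gamma(1+\nu)=\pi/(\nu\Gamma(\nu)^2\sin\pi\nu)$, and $|\sin\pi\nu|\ge ce^{\pi\Im\nu}$ for large $\nu\in\Sigma$. Stirling's formula therefore gives
$$\Big|\frac{I_\nu(s)}{I_{-\nu}(s)}\Big|\le C\Big(\frac{e|s|}{2|\nu|}\Big)^{2\Re\nu}e^{-2\arg s\cdot\Im\nu}\qquad(\nu\in\Sigma).$$
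This is $O(e^{-c|\nu|})$ in each of the ranges
\begin{itemize}
\item[(a)] $0\le\arg\nu\le\pi/4$ and $|\arg s|\le\pi/5$;
\item[(b)] $\pi/4\le\arg\nu\le\pi/2$ and $\pi/8\le\arg s\le\pi$.
\end{itemize}
It remains so when $s$ is replaced by $se^\xi$ with $|\xi|\le\frac1{10}$. Now
$$K_\nu=\frac\pi{2\sin\pi\nu}\,I_{-\nu}\Big(1-\frac{I_\nu}{I_{-\nu}}\Big).$$
So in both ranges Cauchy's estimates and Equation~(\ref{eqn-5.b}) yield
\begin{equation}\label{eqn-5.c}
|\partial_s^N\Theta_\nu(s)|\le C(1+|s|^{-N})|\nu|^{-m}\qquad\big(\nu\in\Sigma,\ |\nu|\ge C_0(1+|s|)^2\big).
\end{equation}

For $|\arg s|\le\pi/5$, let $G_1(s)$ be the integral of $d(\nu)\partial_s^N\Theta_\nu(s)\,d\nu$ along $\arg\nu=\pi/4$. For $\pi/8\le\arg s\le\pi$, let $G_2(s)$ be the integral along $\arg\nu=\pi/2$. By Lemma~\ref{lem-4.1}, $K_\nu(s)\ne0$ on the first ray if $|\arg s|<\pi/4$, and on the second ray if $0<\arg s\le\pi$. Since $d$ has degree $m-2$, Equation~(\ref{eqn-5.c}) shows that both integrals converge locally uniformly. They are thus holomorphic, and $G_2$ is continuous up to $\arg s=\pi$.

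If $s>0$, the zeros of $\nu\mapsto K_\nu(s)$ are purely imaginary. If $\pi/8\le\arg s\le\pi/5$, they satisfy $\Im\nu^2<0$, and so avoid the closed first quadrant. Both facts follow from Lemma~\ref{lem-4.1}~(2). The integrals over the relevant arcs of $\Sigma$ tend to zero by Equation~(\ref{eqn-5.c}). Cauchy's theorem gives $G=G_1$ on $[1,\infty)$ and $G_1=G_2$ on their common domain. The function $G_1$ is real on $[1,\infty)$, hence on $(0,\infty)$, and Schwarz reflection completes the continuation. Assertion (1) follows from Equation~(\ref{eqn-5.c}) for $|\nu|\ge C_0(1+|s|)^2$, and from Lemma~\ref{lem-4.1}~(4) for smaller $|\nu|$.

The function $L$ is smooth for $\mu\ge0$ and $x>0$. The quotient $I_{i\mu}/I_{-i\mu}$ is a constant of modulus one times $x^{2i\mu}U_{i\mu}/U_{-i\mu}$. By Equation~(\ref{eqn-4.c}), every $x$-derivative of $L$ therefore decays exponentially in $\mu$, locally uniformly in $x$. So $\Psi$ is smooth and may be differentiated under the integral sign.

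By the definition of $L$, we have $\Theta_{i\mu}(e^{i\pi}x)=x\partial_xL+\Lambda_{-i\mu}(x)$. As $N$ is even,
$$G_2(e^{i\pi}x)=i^{m-1}\int_0^\infty p(\mu)\,\partial_x^N(x\partial_xL)\,d\mu+(-1)^{m-1}\int_0^{-i\infty}d(\nu)\,\partial_x^N\Lambda_\nu(x)\,d\nu.$$
By Lemma~\ref{lem-4.1}~(3) and Equation~(\ref{eqn-5.b}), the last contour may be rotated onto the positive axis. The last integral is therefore real, and Assertion (2) follows.
\end{proof}

\begin{lemma}\label{lem-5.3}
If $k\ge1$, then $\displaystyle\gamma_k=(-1)^{k-1}\frac k\pi\int_0^\infty x^{k-1}\Psi(x)\,dx$.
\end{lemma}

\begin{proof}
Let
$$G_0(s):=-\frac1\pi\,\partial_s^N\Big(s\,\partial_s\int_0^\infty\frac{\Psi(x)}{s+x}\,dx\Big).$$
Since $\Psi$ is smooth, $G_0$ is continuous up to each side of the negative axis. By the Plemelj formula and Lemma~\ref{lem-5.2}~(2), it has the same jump as $G$. Hence $F:=G-G_0$ is holomorphic on $\mathbb C\setminus\{0\}$. We have
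\begin{equation}\label{eqn-5.d}
|G_0(s)|\le C\int_0^\infty|\Psi(x)|\big(|s+x|^{-N-1}+|s|\,|s+x|^{-N-2}\big)\,dx.
\end{equation}
Together with Lemma~\ref{lem-5.2}~(1), this gives
$$|F(s)|\le C(|s|+|s|^{-1})^C(\pi-|\arg s|)^{-C}.$$
The logarithm of the last factor has uniformly bounded mean over the disks with center $s$ and radius $|s|/2$. As $\log|F|$ is subharmonic, that factor may be dropped. Thus $F$ is a Laurent polynomial.

As $s\downarrow0$ we have $G=O(s^{-N})$. We also have $G_0=o(s^{-N-1})$, by Equation~(\ref{eqn-5.d}) and dominated convergence. So $F$ contains no power $s^{-N-k}$ with $k\ge1$. These powers therefore have the same coefficients in the expansions of $G$ and $G_0$ as $s\to+\infty$. Expanding $(s+x)^{-1}$ in powers of $x/s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1.3}]
Lemmas~\ref{lem-5.1} and~\ref{lem-5.3} give
$$\pi\Gamma(k/2)\,a_{m+k}=(-1)^m\int_0^\infty x^{k-1}\Psi(x)\,dx+(-1)^k\frac\pi k\,\mathcal E[d\cdot e_k].$$
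Let $\epsilon:=(-1)^{\lfloor(m-1)/2\rfloor}$. If $m$ is even, then $\mathcal E=0$ and $\Im(i^{m-1}L)=\epsilon\Re L=\epsilon\,\Omega_k$ by Equation~(\ref{eqn-4.d}). This is the stated formula.

If $m$ is odd, then $i^{m-1}=\epsilon$ and $\Im(i^{m-1}L)=\epsilon(\delta-\psi)$. By Equation~(\ref{eqn-5.a}) and Lemma~\ref{lem-4.3}~(3),
$$(-1)^k\frac\pi k\,\mathcal E[d\cdot e_k]=\epsilon\int_0^\infty\!\!\int_0^\infty x^{k-1}p(\mu)\,\frac{2\delta-(-1)^k2\pi\lfloor\delta/\pi\rfloor}{e^{2\pi\mu}+1}\,dx\,d\mu.$$
This integral converges absolutely. For $x\le C$ or $\mu\ge0.9x$ this follows from Lemma~\ref{lem-4.3}~(2). In the remaining range, $\delta=\arctan(\eta\cosh\pi\mu)\le Ce^{\pi\mu-2x}$. Adding the two contributions and using $1-2/(e^{2\pi\mu}+1)=\tanh\pi\mu$ gives the stated formula.
\end{proof}

\section{Growth of the heat trace coefficients of the ball}\label{sect-6}

It remains to prove Theorem~\ref{thm-1.2}. Since $a_n$ scales as $R^{m-n}$, we may take $R=1$. Set
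$$\Phi_k(x):=\int_0^\infty p(\mu)\,\Omega_k(\mu,x)\,d\mu.$$
For either parity of $m$, we have $|\Omega_k|\le|L|+4\delta e^{-2\pi\mu}$. By Lemma~\ref{lem-4.3}, $\Phi_k(x)=O(1+\log^+(1/x))$. Moreover, as $x\to\infty$ the range $\mu\ge0.9x$ contributes $O(e^{-5.5x})$, because $1.8\pi>5.5$. This will be negligible, since $5.5>3\sqrt3>4$.

Let $x$ be large and $y:=\mu/x\le0.9$. We have $\varphi'(y)=\arcsin y$, so $2\varphi(y)-\pi y$ decreases strictly on $[0,1]$ and vanishes at $y=1$. By Lemma~\ref{lem-4.3}~(4),
$$v:=\eta\cosh\pi\mu=O(e^{-cx}).$$

\subsection{Even dimensions}
Here $K_{i\mu}^2/(\pi^2|I_{i\mu}|^2)=\eta^2/(1+\eta^2\sinh^2\pi\mu)$, so
$$\Omega_k=\tfrac12e^{-4x\varphi(y)}\big(1+O(x^{-1})\big).$$
The function $\varphi(y)=1+\frac12y^2+O(y^4)$ has its unique minimum at $y=0$. The polynomial $p$ is even, with leading term $2\mu^{m-2}/(m-2)!$. Laplace's method gives
\begin{equation}\label{eqn-6.a}
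\Phi_k(x)=Bx^be^{-\ell x}\big(1+O(x^{-1})\big),
\end{equation}
where
$$\ell=4,\qquad b=\frac{m-1}2,\qquad B=\frac{\Gamma(\frac{m-1}2)}{2^{(m+1)/2}(m-2)!}.$$

\subsection{Odd dimensions}
Let $\sigma:=\tanh\pi\mu$. By Lemma~\ref{lem-4.3}~(2), $0<\delta<\pi$, so $\lfloor\delta/\pi\rfloor=0$ and $\delta=\arctan v$. Since $|\delta-\psi|<\pi/2$, we also have $\psi=\arctan(\sigma v)$. Hence
\begin{align*}
\Omega_k&=\arctan(\sigma v)-\sigma\arctan v=\int_0^v\frac{\sigma(1-\sigma^2)u^2}{(1+u^2)(1+\sigma^2u^2)}\,du\\
&=\tfrac13\eta^3\sinh(\pi\mu)\big(1+O(v^2)\big)\\
&=\tfrac16(1-e^{-2\pi\mu})\,e^{-x(6\varphi(y)-\pi y)}\big(1+O(x^{-1})\big).
\end{align*}
There is no term of order $\eta^2$, and this is why the diameter does not contribute. The function $6\varphi(y)-\pi y$ is strictly convex. Its minimum is at $y=\frac12$, where its value is $3\sqrt3$ and its second derivative is $4\sqrt3$. Laplace's method again gives Equation~(\ref{eqn-6.a}), now with
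$$\ell=3\sqrt3,\qquad b=m-\frac32,\qquad B=\frac{2^{2-m}}{3\,(m-2)!}\sqrt{\frac\pi{2\sqrt3}}.$$

\subsection{Proof of Theorem~\ref{thm-1.2}}
Let $n=m+k$. Inserting Equation~(\ref{eqn-6.a}) into Theorem~\ref{thm-1.3}, we obtain
\begin{align*}
(-1)^{\lfloor(m-1)/2\rfloor}a_n&=\frac{B\,\Gamma(k+b)}{\pi\,\Gamma(k/2)\,\ell^{k+b}}\big(1+O(k^{-1})\big)\\
&=\frac B{\pi\,2^{m/2}\ell^b}\cdot\frac{\Gamma(n+b-\frac m2)}{\Gamma(n/2)}\,\ell^{m-n}\big(1+O(n^{-1})\big).
\end{align*}
Thus $\beta=1+\frac m2-b$ and $|\alpha|=B/(\pi2^{m/2}\ell^b)$. For odd $m$ these are the values in Assertion (2). For even $m$, the duplication formula
$$(m-2)!=2^{m-2}\pi^{-1/2}\,\Gamma(\tfrac{m-1}2)\,\Gamma(\tfrac m2)$$
reduces them to the values in Assertion (1).\hfill\qed

\end{document}
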